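\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\contr}{\mathbin{\lrcorner}}

\begin{document}

\title{Infinitesimal deformations along $K$-inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a compact complex manifold $X$ dominates a manifold $Y$ in the
$K$-partial ordering, then every first order deformation of $X$ descends to $Y$.
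This is sharp: in every dimension $n\ge 3$ descent can fail at the second order.
As a consequence we get Wang's conjecture on the local moduli of $K$-equivalent
manifolds to first order. For toric $K$-equivalences we prove it to second order.
The full conjecture is not settled here.
\end{abstract}

\section*{Introduction}

The aim of this paper is to determine how far the stability of blowing down under
deformation extends from morphisms to $K$-inequalities.

Let $f\colon X\dashrightarrow Y$ be a bimeromorphic map of compact complex
manifolds of dimension $n$, resolved by modifications $p\colon W\to X$,
$q\colon W\to Y$ with $W$ smooth. Denote by $K_{W/X}$ and $K_{W/Y}$ their Jacobian
divisors. Following \cite{W2}, we write $X\ge_K Y$ if $K_{W/X}\le K_{W/Y}$, and we
call $f$ a \emph{$K$-equivalence} if equality holds. Blowing down, flips and
flops all give $K$-inequalities.

If $X\ge_K Y$, then $U=W\setminus\operatorname{Supp}K_{W/Y}$ is an open subset of
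both $X$ and $Y$, and $Y\setminus U$ has codimension $\ge2$. We say that a
deformation $\sX$ of $X$ over a local Artinian $\C$-algebra $(A,m_A)$
\emph{descends} to $Y$ if $\sX|_U$ extends to a deformation of $Y$. The extension
is then unique.

\begin{bigthm}\label{A}
If $X\ge_K Y$ and $m_A^2=0$, then every deformation of $X$ over $A$ descends to $Y$.
\end{bigthm}

\begin{bigthm}\label{B}
For every $n\ge3$ there exist a smooth projective toric variety
$X\ge_K Y=(\PP^1)^n$ and a smooth proper family over a disc, with central fibre
$X$, whose restriction to $\C[t]/(t^3)$ does not descend to $Y$.
\end{bigthm}

When $f$ is a morphism, descent holds to all orders by Horikawa's stability
theorem \cite{Ho}. For surfaces every $K$-inequality is a morphism, since $f^{-1}$
contracts no curve. Thus both the order and the dimension in Theorem~\ref{B} are
the least possible. Deformations of flips and flops were constructed by Koll\'ar
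and Mori \cite{KM} for threefolds. Higher dimensional results, for canonical pairs
over a curve, are due to de Fernex and Hacon \cite{dFH}. Those results start from
a contraction of $X$, whereas Theorem~\ref{A} needs no contraction and no
K\"ahler hypothesis.

Wang conjectured that $K$-equivalent manifolds have canonically isomorphic local
moduli spaces \cite[\S6, Conjecture III]{W1}. This is known for projective
threefolds \cite{KM}, \cite{W2}; for symplectic manifolds see Huybrechts
\cite{Hu}. Theorem~\ref{A} gives its first order part in every dimension.

\begin{bigcor}\label{C}
A $K$-equivalence $X\dashrightarrow Y$ of compact complex manifolds induces a
canonical isomorphism $H^1(X,T_X)\simeq H^1(Y,T_Y)$, characterized by
compatibility with restriction to $U$. In particular $X$ is infinitesimally rigid
if and only if $Y$ is, and their Kuranishi spaces are isomorphic if both are smooth.
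\end{bigcor}

By Theorem~\ref{B}, one cannot go further using only one of the two inequalities.
In the toric case we show that equality removes the second order obstruction.

\begin{bigthm}\label{D}
Let $X\dashrightarrow Y$ be a toric $K$-equivalence of smooth complete toric
varieties. If $m_A^3=0$, then descent is an equivalence between the deformations
of $X$ and of $Y$ over $A$, functorial in $A$. In particular the local rings of
the two Kuranishi spaces are isomorphic modulo the cubes of their maximal ideals.
\end{bigthm}

The space $H^1(X,T_X)$ of a smooth complete toric variety was computed by Ilten
\cite{Il}, and its primary obstruction by Ilten and Turo \cite{IT}. Our cocycles
follow their description. The proof of Theorem~\ref{D} uses neither projectivity
nor a decomposition into flops (for the latter see \cite{Ka}).

We stress that we do not prove Wang's conjecture to all orders, even for toric
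varieties. Nor does Theorem~\ref{B} disprove it, since the map there is not a
$K$-equivalence.

\subsection*{Notation}
For toric varieties we refer to \cite{CLS}. We denote by $N,M$ the dual lattices,
by $\chi^u$ the character of $u\in M$ and by $U_\sigma$ the affine chart of a cone
$\sigma$. Rays are identified with their primitive generators. For
$v\in N\otimes\C$ the invariant vector field $\de_v$ is defined by
$\de_v\chi^u=u(v)\chi^u$, so that
\begin{equation}\label{bracket}
[\chi^u\de_v,\chi^{u'}\de_{v'}]=\chi^{u+u'}\bigl(u'(v)\de_{v'}-u(v')\de_v\bigr).
\end{equation}
We write $\g$ for the Lie algebra of algebraic vector fields on the torus, and
$\g_\sigma\subset\g$ for the $M$-graded subalgebra of those regular on $U_\sigma$.

\section{Descent of deformations}

\begin{lem}\label{hartogs}
Let $Y$ be a complex manifold and $j\colon U\hookrightarrow Y$ the complement of
an analytic subset of codimension $\ge2$. A deformation $\sU$ of $U$ over $A$
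extends to $Y$ if and only if every point of $Y$ has a neighbourhood $V$ such
that $\sU|_{U\cap V}$ is trivial. The extension is unique up to a unique
isomorphism.
\end{lem}

\begin{proof}
Any extension $\sY$ is locally trivial, so $\Oh_\sY=j_*\Oh_\sU$ by Hartogs'
theorem. Conversely, if $\sU|_{U\cap V}$ is trivial, the same theorem gives
$(j_*\Oh_\sU)|_V\simeq A\otimes\Oh_V$.
\end{proof}

By uniqueness, descent commutes with base change. Moreover it is not affected by
removing from $U$ a further analytic subset of codimension $\ge 2$.

Let now $\Sigma$ be a smooth complete fan and $X=X_\Sigma$. Let
$\varphi_\Sigma\colon N_\R\to\R$ be the function which is linear on every cone and
equal to $1$ at every ray. The rays are exactly the lattice points where
$\varphi_\Sigma=1$. On a smooth toric modification $W$, the coefficient of
$K_{W/X}$ at a ray $v$ is $\varphi_\Sigma(v)-1$. Therefore
\[X_\Sigma\ge_K X_{\Sigma'}\iff \varphi_\Sigma\le\varphi_{\Sigma'},\]
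and in this case every ray of $\Sigma'$ is a ray of $\Sigma$. We may then take as
$U$ the union of the charts $U_e$, where $e$ ranges over the rays of $\Sigma'$.

A nonzero field $\chi^u\de_v$ belongs to $\g_\sigma$ if and only if, for every ray
$e$ of $\sigma$, either $u(e)\ge0$, or $u(e)=-1$ and $v\in\C e$. The second case
occurs for at most one ray of $\sigma$. It follows that
\begin{equation}\label{L2}
\begin{split}
&\text{if } 0\ne\chi^u\de_v\in\g_\sigma,\quad 0\ne x\in\sigma
\quad\text{and}\quad(u+\varphi_\Sigma)(x)\le0,\\
&\text{then $x$ lies on a ray $e$ of $\sigma$ with $u(e)=-1$ and $v\in\C e$.}
\end{split}
\end{equation}

By GAGA and the rigidity of smooth affine varieties, the deformations of $X$ over
$A$ are given by the families
\begin{equation}\label{glue}
g_\sigma\in\exp(m_A\otimes\g),\qquad
g_\kappa^{-1}g_\sigma\in\exp(m_A\otimes\g_\kappa)
\quad\text{for all }\kappa\subset\sigma\text{ in }\Sigma .
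\end{equation}
The deformed ring of functions on $U_\sigma$ is
$g_\sigma(A\otimes\Oh(U_\sigma))\subset A\otimes\C[M]$. The isomorphism class does
not change if we multiply all the $g_\sigma$ on the left by the same element, or
each $g_\sigma$ on the right by an element of $\exp(m_A\otimes\g_\sigma)$.

\begin{lem}\label{criterion}
Assume $X_\Sigma\ge_K Y=X_{\Sigma'}$. The deformation \eqref{glue} descends to $Y$
if, for every two-dimensional cone $\langle e_1,e_2\rangle\in\Sigma'$,
\[g_{e_1}^{-1}g_{e_2}\in\exp(m_A\otimes\g_{e_1})\exp(m_A\otimes\g_{e_2}).\]
\end{lem}

\begin{proof}
The deformation is trivial on $U_{e_1}\cup U_{e_2}$, so it extends to
$U_{\langle e_1,e_2\rangle}$. Hence it extends to an open set $Y'\subset Y$ whose
complement has codimension $\ge3$. For every affine open $V\subset Y$ we have
$H^1(V\cap Y',T_Y)=0$, by the vanishing of local cohomology below the depth. By
induction on the length of $A$, the deformation is trivial on $V\cap Y'$. We
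conclude by Lemma~\ref{hartogs}.
\end{proof}

\section{Proof of Theorem~\ref{A}}

When $m_A^2=0$, the deformations over $A$ of a complex manifold $S$ are classified
by $H^1(S,T_S)\otimes m_A$. By Lemma~\ref{hartogs} it is therefore enough to prove
that, for every coordinate polydisc $V\subset Y$, the restriction
\[H^1(X,T_X)\to H^1(U\cap V,T_U)\]
is zero. Fix a nowhere vanishing holomorphic $n$-form $\omega$ on $V$. As in the
work of Tian and Todorov \cite{Ti}, \cite{To}, we identify $T_V$ with
$\Omega^{n-1}_V$ by contraction with $\omega$.

Let $\theta$ be a $\debar$-closed $(0,1)$-form on $X$ with values in $T_X$. We
claim that the $(n-1,1)$-form $\theta\contr\omega$, defined on $U\cap V$, extends
to a smooth $\debar$-closed form $\alpha$ on $q^{-1}(V)$. Given
$w\in q^{-1}(V)$, choose a nowhere vanishing holomorphic $n$-form $\omega_X$ near
$p(w)$. Near $w$ we have $q^*\omega=h\,p^*\omega_X$, where $h$ is meromorphic with
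divisor $K_{W/Y}-K_{W/X}\ge0$. So $h$ is holomorphic, and
\[\alpha=h\,p^*(\theta\contr\omega_X)\]
is the required extension near $w$. The local extensions agree because $U$ is
dense in $W$.

Since $q$ is proper, $q_*\alpha$ is a $\debar$-closed current of bidegree
$(n-1,1)$ on $V$. Dolbeault cohomology can be computed with currents and
$H^1(V,\Omega_V^{n-1})=0$, so $q_*\alpha$ is $\debar$-exact. Its restriction to
$U\cap V$ is $\theta\contr\omega$. Hence the class of $\theta$ vanishes in
$H^1(U\cap V,T_U)$.\qed

\begin{proof}[Proof of Corollary~\ref{C}]
For a $K$-equivalence, $U$ is the same open set for $f$ and $f^{-1}$, and its
complement has codimension $\ge2$ in both manifolds. By Lemma~\ref{hartogs}, both
$H^1(X,T_X)$ and $H^1(Y,T_Y)$ inject into $H^1(U,T_U)$. By Theorem~\ref{A},
applied to $f$ and $f^{-1}$, their images coincide.
\end{proof}

\section{Proof of Theorem~\ref{B}}

We need to make a fan fine while keeping some of its cones. We say that a cone
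lies in an open half-space if all its nonzero points do.

\begin{lem}\label{refine}
Let $\Sigma_0$ be a projective fan and $\Gamma\subset\Sigma_0$ a subfan of smooth
cones. Let $H_1,\dots,H_r$ be open half-spaces covering $N_\R\setminus\{0\}$, and
assume that every cone of $\Gamma$ lies in some $H_j$. Then $\Sigma_0$ has a smooth
projective refinement $\Sigma\supset\Gamma$, every cone of which lies in some $H_j$.
\end{lem}

\begin{proof}
Star subdivisions preserve projectivity, and those centred outside the support of
$\Gamma$ preserve the cones of $\Gamma$ \cite[\S11.1]{CLS}.

First subdivide every cone not in $\Gamma$ at an interior point, in order of
decreasing dimension. We get a simplicial fan. In each of its cones, the rays
belonging to $\Gamma$ span a cone of $\Gamma$.

Next fix $k\gg0$, and subdivide at $ka+b$ every two-dimensional cone
$\langle a,b\rangle$ of this fan with $a\in\Gamma$ and $b\notin\Gamma$. Any
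resulting cone having a ray in $\Gamma$ is generated by rays of a single
$\kappa\in\Gamma$ and by vectors $ka+b$ with $a\in\kappa$. For $k$ large it lies in
the same $H_j$ as $\kappa$.

The cones with no ray in $\Gamma$ form a subfan, whose support meets that of
$\Gamma$ only at $0$. Subdivide repeatedly at the barycentres of the compact
simplicial complex spanned by its generators. The mesh tends to zero, so
eventually every cone lies in some $H_j$.

Finally resolve the singularities by star subdivisions which preserve all the
smooth cones \cite[Theorem 11.1.9]{CLS}.
\end{proof}

Assume first $n=3$. Let $e_1,e_2,e_3$ be the standard basis of $N=\Z^3$, and let
$x,y,z$ be the corresponding coordinates on the torus. The function of
$Y=(\PP^1)^3$ is $\varphi_Y(a,b,c)=|a|+|b|+|c|$. Consider the two bases of $N$
\[\begin{array}{lll}
\rho=(1,1,1),&\lambda_1=(0,0,1),&\lambda_2=(0,-1,-2),\\[2pt]
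\rho'=(1,1,-1),&\mu_1=(0,0,-1),&\mu_2=(-1,0,2),
\end{array}\]
and the cones $P=\langle\rho,\lambda_1,\lambda_2\rangle$ and
$Q=\langle\rho',\mu_1,\mu_2\rangle$. Then $e_1=\rho+\lambda_1+\lambda_2$ is interior
to $P$, and $e_2=\rho'+\mu_1+\mu_2$ is interior to $Q$.

The linear form $(3,-3,1)$ equals $1$ on the generators of $P$ and $-1$ on those of
$Q$. Take the convex hull of the six generators and of a small rational cube
centred at $0$. Its face fan $\Sigma_0$ is projective and contains $P$ and $Q$,
with $P\cap Q=\{0\}$.

Let $\Gamma$ consist of the four cones in the following table and of their faces.
Under each cone is a linear form which equals $1$ on both generators.
\[\begin{array}{c|c|c|c}
\langle\rho,\lambda_1\rangle&\langle\rho,\lambda_2\rangle&
\langle\rho',\mu_1\rangle&\langle\rho',\mu_2\rangle\\ \hline
(0,0,1)&(1,1,-1)&(0,0,-1)&(1,1,1)
\end{array}\]
Apply Lemma~\ref{refine} to the half-spaces $\{m>0\}$ with
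$0\ne m\in\{0,\pm1\}^3$, and put $X=X_\Sigma$. If a cone of $\Sigma$ lies in
$\{m>0\}$, then $m\ge1$ at its rays by integrality. On this cone we thus have
$\varphi_\Sigma\le m\le\varphi_Y$. Therefore $X\ge_K Y$.

Now consider the vector fields
\[\xi=x^{-1}\de_\rho=\frac{x\de_x+y\de_y+z\de_z}{x},\qquad
\xi'=y^{-1}\de_{\rho'}=\frac{x\de_x+y\de_y-z\de_z}{y}.\]
A cone $\kappa\in\Sigma$ contained in the boundary of $P$ is either a face of some
$\langle\rho,\lambda_i\rangle$, or is contained in the plane
$\{a=0\}$. In both cases $\xi\in\g_\kappa$. In the same way $\xi'\in\g_\kappa$ for
every $\kappa$ in the boundary of $Q$. Hence the elements
\[g_\sigma=\begin{cases}
\exp(-t\xi)&\text{if $\sigma$ meets the interior of $P$,}\\
\exp(t\xi')&\text{if $\sigma$ meets the interior of $Q$,}\\
1&\text{otherwise}
\end{cases}\]
satisfy \eqref{glue} modulo every power of $t$. They define a formal deformation
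of $X$, which is induced by a formal arc in its Kuranishi space. By Artin
approximation \cite{Ar}, there is a family over a disc which agrees with it
modulo $t^3$.

Suppose that this deformation descends modulo $t^3$. Let $V$ be a small polydisc
centred at the point $(x,y,z)=(0,0,1)$ of $Y$. The deformation is then trivial on
$U\cap V=V_1\cup V_2$, where
\[V_1=V\cap U_{e_1}=\{y\ne0\},\qquad V_2=V\cap U_{e_2}=\{x\ne0\}.\]
Its transition automorphism is $g_{e_1}^{-1}g_{e_2}=\exp(t\xi)\exp(t\xi')$. Since
$\xi'$ is regular on $V_1$ and $\xi$ is regular on $V_2$, we may replace it by
\[\exp(-t\xi')\exp(t\xi)\exp(t\xi')\exp(-t\xi)\equiv\exp(t^2[\xi,\xi'])\pmod{t^3}.\]
Triviality means that this is $h_1^{-1}h_2$, where $h_i=\exp(tv_i+t^2\zeta_i)$ and
$v_i,\zeta_i$ are holomorphic vector fields on $V_i$. Comparing coefficients we
get $v_1=v_2$, and then $[\xi,\xi']=\zeta_2-\zeta_1$. But by \eqref{bracket}
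\[[\xi,\xi'](z)=\frac{2z}{xy},\]
while the Laurent series of $\zeta_1(z)$ has no negative power of $x$ and that of
$\zeta_2(z)$ has no negative power of $y$. This is a contradiction.

For $n>3$ take the product with $(\PP^1)^{n-3}$. The $K$-inequality and the last
computation are unchanged.\qed

\section{Proof of Theorem~\ref{D}}

Let $X=X_\Sigma$ and $Y=X_{\Sigma'}$, with
$\varphi_\Sigma=\varphi_{\Sigma'}=\varphi$. The two fans have the same rays. For
$x\in N_\R$ we denote by $\sigma_x$ the smallest cone of $\Sigma$ containing $x$.

Fix a ray $\rho$ and $u\in M$ with $u(\rho)=-1$, and put $\xi=\chi^u\de_\rho$. Then
$\xi\in\g_\sigma$ if and only if $u\ge0$ at all the rays of $\sigma$ other than
$\rho$. Let $Z\subset N_\R$ be the union of the cones of $\Sigma$ with this
property, and let $Z'$ be the analogous set for $\Sigma'$. Both are closed. By
\eqref{L2},
\begin{equation}\label{ray}
Z\cap\{u+\varphi\le0\}=\R_{\ge0}\rho .
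\end{equation}

A \emph{colouring} for $\xi$ is a function $c\colon\Sigma\to\C$ such that
$c(\sigma)=c(\kappa)$ whenever $\kappa\subset\sigma$ and $\xi\notin\g_\kappa$. We
write $c(x)=c(\sigma_x)$. This function is locally constant on $N_\R\setminus Z$.

\begin{lem}[cf.~\cite{Il}, \cite{IT}]\label{span}
The space $H^1(X,T_X)$ is spanned by the classes of the \v Cech cocycles
$(c(\sigma_2)-c(\sigma_1))\xi$, with $\xi$ and $c$ as above.
\end{lem}

\begin{proof}
By the Euler sequence and $H^2(X,\Oh_X)=0$, the maps $\Oh(D_\rho)\to T_X$,
$\chi^u\mapsto\chi^u\de_\rho$, are jointly surjective on $H^1$. Use the cover by
all the $U_\sigma$. If $u(\rho)\ne-1$, the degree $u$ part of the \v Cech complex
of $\Oh(D_\rho)$ is that of $\Oh_X$, which has no $H^1$. If $u(\rho)=-1$, a cocycle
of degree $u$ has the form $c_{\sigma_1\sigma_2}\chi^u$, where
$c_{\sigma_1\sigma_2}\in\C$ vanishes unless $\xi\in\g_{\sigma_1\cap\sigma_2}$. Put
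$c(\sigma)=c_{\{0\}\sigma}$.
\end{proof}

Every colouring $c$ induces a locally constant function $c'$ on
$N_\R\setminus Z'$. Indeed, let $e,e'\ne\rho$ be rays of one cone of $\Sigma'$,
with $u(e),u(e')<0$. The segment $[e,e']$ lies in $\{u+\varphi\le0\}$ and misses
$\R_{\ge0}\rho$. By \eqref{ray} it misses $Z$, so $c(e)=c(e')$. We let $c'$ take
this common value on the relative interior of the cone.

The key point is that $\varphi$ is linear in the direction $\rho$ wherever $c$ and
$c'$ disagree.

\begin{lem}\label{flat}
Let $R$ be the set of points $x$ with $u(x)<0$ such that either $x\in Z\cup Z'$ or
$c(x)\ne c'(x)$. Then $R$ is closed in $\{u<0\}$ and meets no ray of $\Sigma$ other
than $\rho$. For every $x\in R$ and $s>u(x)$ we have
\[x+s\rho\in R,\qquad \varphi(x+s\rho)=\varphi(x)+s.\]
\end{lem}

\begin{proof}
The first two assertions follow from the definitions. If $x\in Z$ and $u(x)<0$,
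then $\rho$ is a ray of $\sigma_x$, and its coefficient in $x$ is at least $-u(x)$.
Thus
\begin{equation}\label{wall}
x+s\rho\in\sigma_x\qquad\text{for every } s\ge u(x).
\end{equation}
The same holds for $Z'$ and $\Sigma'$. The half-space $\{u<0\}$ is the disjoint
union of the half-lines $\{x+s\rho\mid s>u(x)\}$. Each of them is either contained
in $Z\cup Z'$ or disjoint from it, and in the latter case $c$ and $c'$ are constant
on it. Hence $R$ is a union of such half-lines.

It remains to show that, for $x\in R$, we have $\varphi(x+s\rho)=\varphi(x)+s$ when
$|s|$ is small. If $x\in Z\cup Z'$, this follows from \eqref{wall}, because
$\varphi$ is linear on the cones of both fans.

Otherwise $\sigma_x$ has a ray $e\ne\rho$ with $u(e)<0$, and
\[c'(x)\ne c(x)=c(e)=c'(e).\]
So the segment $[x,e]$ meets $Z'$ at a point $y\ne e$. Since $u(y)<0$, the formula
holds at $y$. Now $\sigma_y=\sigma_x$, and the germ at $0$ of
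$h\mapsto\varphi(x+h)-\varphi(x)$ depends only on $\sigma_x$. Hence the formula
holds at $x$.
\end{proof}

Let a deformation \eqref{glue} of $X$ be given, with $m_A^3=0$. By
Lemma~\ref{span} we may assume
\[g_\sigma=\exp(\theta_\sigma+\eta_\sigma),\qquad
\theta_\sigma=\sum_\alpha t_\alpha c_\alpha(\sigma)\xi_\alpha,\qquad
\eta_\sigma\in m_A^2\otimes\g .\]
Here the sum is finite, $t_\alpha\in m_A$, and $c_\alpha$ is a colouring for a
field $\xi_\alpha$ as above. We use the subscript $\alpha$ for the associated
objects $Z,Z',c',R$.

Fix $\tau=\langle e_1,e_2\rangle\in\Sigma'$; we check the condition of
Lemma~\ref{criterion}. Multiplying on the left, we may subtract a constant from
each $c_\alpha$. So we assume that $c'_\alpha=0$ on the relative interior of $\tau$
whenever $\xi_\alpha\notin\g_\tau$. Multiplying on the right, we may then assume
that $c_\alpha=0$ on $Z_\alpha$. After these normalizations
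$c_\alpha(e_1)=c_\alpha(e_2)=0$ for every $\alpha$. It is therefore enough to prove
that
\begin{equation}\label{goal}
\eta_{e_2}-\eta_{e_1}\in m_A^2\otimes\h,\qquad\text{where }\h=\g_{e_1}+\g_{e_2}.
\end{equation}

Let $L=[e_1,e_2]$, so that $\varphi=1$ on $L$. We observe that
\begin{equation}\label{first}
\g_{\sigma_x}\subset\h\qquad\text{for every }x\in L .
\end{equation}
This is clear at the endpoints. An interior point $x$ lies on no ray, so by
\eqref{L2} a nonzero $\chi^w\de_v\in\g_{\sigma_x}$ has $w(x)>-1$. Hence
$w(e_1)\ge0$ or $w(e_2)\ge0$, which proves \eqref{first}.

Let $\sigma_0=e_1,\sigma_1,\dots,\sigma_k=e_2$ be the cones $\sigma_x$ met in order
along $L$. Of two consecutive cones, one is a face of the other; call it
$\kappa_i=\sigma_i\cap\sigma_{i+1}$. By the definition of colouring,
$\theta_{\sigma_{i+1}}-\theta_{\sigma_i}\in m_A\otimes\g_{\kappa_i}$. Then
\eqref{glue} and the Campbell--Hausdorff formula give
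\[\eta_{\sigma_{i+1}}-\eta_{\sigma_i}
-\tfrac12[\theta_{\sigma_i},\theta_{\sigma_{i+1}}]\in m_A^2\otimes\g_{\kappa_i}.\]
Summing over $i$ and using \eqref{first}, we obtain
\[\eta_{e_2}-\eta_{e_1}\equiv\frac12\sum_{\alpha<\beta}
t_\alpha t_\beta\,a_{\alpha\beta}\,[\xi_\alpha,\xi_\beta]
\pmod{m_A^2\otimes\h},\]
where
\[a_{\alpha\beta}=\sum_i\bigl(c_\alpha(\sigma_i)c_\beta(\sigma_{i+1})
-c_\beta(\sigma_i)c_\alpha(\sigma_{i+1})\bigr).\]
So \eqref{goal} is a consequence of the next lemma.

\begin{lem}
If $[\xi_\alpha,\xi_\beta]\notin\h$, then $a_{\alpha\beta}=0$.
\end{lem}

\begin{proof}
Write $\xi_\alpha=\chi^u\de_\rho$ and $\xi_\beta=\chi^{u'}\de_{\rho'}$. By
\eqref{bracket} and \eqref{first}, the hypothesis implies:
\begin{enumerate}
\item[(i)] $u+u'+\varphi\le0$ on $L$;
\item[(ii)] $\rho\ne\rho'$, and $u'(\rho)$, $u(\rho')$ are not both zero;
\item[(iii)] $L\cap Z_\alpha\cap Z_\beta=\emptyset$.
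\end{enumerate}
By (iii), at most one of $c_\alpha,c_\beta$ changes between $\sigma_i$ and
$\sigma_{i+1}$. Both vanish at $e_1$ and $e_2$, so summation by parts gives
\[a_{\alpha\beta}
=2\sum_i c_\alpha(\sigma_i)\bigl(c_\beta(\sigma_{i+1})-c_\beta(\sigma_i)\bigr)
=2\sum_I c_\alpha(I)\bigl(c_\beta(x_I^+)-c_\beta(x_I^-)\bigr).\]
Here $I$ ranges over the connected components of $L\setminus Z_\alpha$, and
$\bar I=[x_I^-,x_I^+]$.

Fix $I$ with $c_\alpha(I)\ne0$ and write $x^\pm=x_I^\pm$. We shall prove that
$c_\beta(x^+)=c_\beta(x^-)$. The interval $I$ contains neither $e_1$ nor $e_2$, so
$x^\pm\in Z_\alpha$. By the normalization of $c'_\alpha$, every point of $\bar I$
with $u<0$ belongs to $R_\alpha$. Consider the conical set
\[G=\{u'+\varphi\le0\}\setminus\R_{\ge0}\rho'.\]
By \eqref{ray} it misses $Z_\beta$, so $c_\beta$ is constant on its connected
subsets. Every $x\in L$ with $u(x)\ge0$ belongs to $G$. Indeed the inequality
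follows from (i), and $x=\rho'$ would contradict (iii).

\emph{Case $u'(\rho)\ge0$.} For $x\in\bar I$ put $\pi(x)=x+\min(u(x),0)\rho$. We
claim that $\pi(\bar I)\subset G$. Only points with $u(x)<0$ need checking. For
these, Lemma~\ref{flat} and continuity give $\varphi(\pi(x))=\varphi(x)+u(x)$, hence
\[(u'+\varphi)(\pi(x))=(u+u'+\varphi)(x)+u(x)u'(\rho)\le u(x)u'(\rho)\le0.\]
Suppose that $\pi(x)=r\rho'$ with $r\ge0$. Then the left side is zero, so
$u'(\rho)=0$. Also $ru(\rho')=u(\pi(x))=0$, and (ii) forces $r=0$. Then $x=\rho$,
which lies in $Z_\alpha\cap Z_\beta$, against (iii). This proves the claim.

It follows that $c_\beta(\pi(x^+))=c_\beta(\pi(x^-))$. By \eqref{wall}, the point
$\pi(x^\pm)$ lies in the cone $\sigma_{x^\pm}$. Since it is not in $Z_\beta$, we
have $c_\beta(\pi(x^\pm))=c_\beta(x^\pm)$, and we are done.

\emph{Case $u'(\rho)<0$.} Here $\rho\in G$ by (ii). If $u\ge0$ on $\bar I$, then
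$\bar I\subset G$ and there is nothing more to prove. Otherwise we show that
$c_\beta(x)=c_\beta(\rho)$ for each endpoint $x=x^\pm$.

If $u(x)<0$, this holds because $\rho$ is a ray of $\sigma_x$. If $u(x)\ge0$, let
$y$ be the point of $\bar I$ where $u$ vanishes, so that $[x,y]\subset G$. The point
$y$ is a limit of points of $R_\alpha$. By Lemma~\ref{flat}, for every $s>0$ we
have $y+s\rho\in R_\alpha$ and
\[(u'+\varphi)(y+s\rho)=(u'+\varphi)(y)+s\,(u'(\rho)+1)\le0 .\]
Since $R_\alpha$ misses the ray $\rho'$, the segment $[y,\rho]$ is contained in $G$.
Thus $x$ and $\rho$ are connected in $G$.
\end{proof}

We have proved that every deformation of $X$ over $A$ descends to $Y$. By symmetry
every deformation of $Y$ descends to $X$. By Lemma~\ref{hartogs} the two
constructions are inverse to each other and functorial in $A$. The assertion on
Kuranishi spaces follows from the uniqueness of hulls, applied to the rings with
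$m_A^3=0$.\qed

\medskip\noindent
\emph{Remark.} The inclusion \eqref{first} holds for every toric $K$-inequality,
and is the toric form of Theorem~\ref{A}. The proof of Lemma~\ref{flat}, on the
other hand, needs a single function $\varphi$ which is linear on the cones of both
fans. This is what is missing in the example of Theorem~\ref{B}.

\end{document}
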